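# Cohesion characterizes $\mathbb Q\times\mathfrak E_c$, with a homeomorphism extension theorem for Erdős spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb Q\times\mathfrak E_c$ is the only nonempty cohesive, nowhere complete, almost zero-dimensional space that is a countable union of C-sets admitting closed embeddings in complete Erdős space $\mathfrak E_c$. This strengthens the characterization of Hernández-Gutiérrez and Zaragoza, and settles two of their questions and one of Lipham. We also prove that every homeomorphism between nowhere dense C-sets of $\mathbb Q\times\mathfrak E_c$, or of Erdős space, extends to the whole space.

## 1. Introduction

All spaces are separable and metrizable. Erdős space $\mathfrak E$ consists of the points of $\ell^2$ with rational coordinates. Complete Erdős space $\mathfrak E_c$ consists of those with all coordinates in $\{0\}\cup\{1/n:n\ge1\}$.

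A *C-set* is an intersection of clopen sets. A space is *almost zero-dimensional* (AZD) if every point has a neighbourhood base of C-sets. A *weak topology* on $X$ is a coarser zero-dimensional separable metrizable topology $\mathcal W$. It is a *witness* if every point of $X$ has a neighbourhood base of $\mathcal W$-closed sets. A space is AZD exactly when it has a witness.

A space is *cohesive* if every point has a neighbourhood containing no nonempty clopen set. It is *nowhere complete* if no nonempty open subset is Polish; spaces that are meagre in themselves have this property. We call a space *tame* if it has a Polish witness.

### Previous results

Dijkstra and van Mill characterized $\mathfrak E_c$ and $\mathfrak E$ [DM1, DM2]. The best previous characterization of $\mathbb Q\times\mathfrak E_c$ that I know is the following.

**Theorem** (Hernández-Gutiérrez and Zaragoza [HZ, Theorem 3.5]). *A nonempty space $X$ is homeomorphic to $\mathbb Q\times\mathfrak E_c$ if and only if it has a witness $\mathcal W$, a cover by $\mathcal W$-closed sets $E_0\subset E_1\subset\cdots$, and a neighbourhood base $\beta$ such that:*

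- *each $E_n$ is crowded and nowhere dense in $E_{n+1}$;*
- *$V\cap E_n$ is $\mathcal W$-compact for all $V\in\beta$ and all $n$;*
- *each point has a neighbourhood containing no nonempty relatively clopen subset of any $E_n$.*

Lipham [L2] applied this theorem to show that the $\sigma$-product of $\mathfrak E_c$ is homeomorphic to $\mathbb Q\times\mathfrak E_c$. In [L1] he proved that an AZD countable union of C-set $\mathfrak E$-factors is an $\mathfrak E$-factor.

The extension theorem used in [HZ] is [DM2, Theorem 6.4]. It applies to homeomorphisms that respect the witness topologies and multiply the associated Lelek functions by a witness-continuous factor.

### New results

**Theorem A.** *For a nonempty space $X$ the following are equivalent.*

1. *$X\approx\mathbb Q\times\mathfrak E_c$.*
2. *$X$ is cohesive and nowhere complete, and has a $\sigma$-compact witness.*
3. *$X$ is cohesive, nowhere complete and AZD, and is a countable union of C-sets, each homeomorphic to a closed subspace of $\mathfrak E_c$.*
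4. *$X$ is cohesive, nowhere complete and AZD, and is a countable union of tame C-sets.*

The conditions of [HZ] immediately imply (2). They also require all the strata to be cohesive, uniformly in $n$. Theorem A requires only that $X$ itself be cohesive, and (3) mentions no auxiliary topology. Our proof does not use the theorem of [HZ].

**Theorem B.** *Let $X$ be $\mathbb Q\times\mathfrak E_c$, $\mathbb Q\times\mathfrak E_c^\omega$ or $\mathfrak E$. Every homeomorphism between two nowhere dense C-sets of $X$ extends to a homeomorphism of $X$ onto itself.*

The method also gives a uniqueness theorem with no restriction on descriptive complexity. Say that $A$ *embeds everywhere* in $Y$ if every nonempty open subset of $Y$ contains a C-set of $Y$ homeomorphic to $A$.

**Theorem C.** *Let $X\approx X\times\mathfrak E_c$ and $Y\approx Y\times\mathfrak E_c$ be nonempty AZD spaces. Suppose that each is a countable union of nowhere dense C-sets that embed everywhere in the other. Then $X\approx Y$. Moreover, every homeomorphism from a nowhere dense C-set of $X$ onto one of $Y$ extends to a homeomorphism $X\to Y$.*

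Section 7 answers Questions 7.3 and 8.2 of [HZ] (arXiv numbering) and Question 1 of [L2]. It also shows that the hypotheses in Theorem A(3) are needed.

## 2. Preliminaries

Finite unions and arbitrary intersections of C-sets are C-sets. By the Lindelöf property, a C-set is a countable intersection of clopen sets. We use the following known facts.

**(F1)** [DM2, Lemma 4.11] If $\mathcal W$ is a witness for $X$, there is a $\mathcal W$-upper semicontinuous $\chi\colon X\to[0,1]$ such that $x\mapsto(x,\chi(x))$ embeds $X$ in $(X,\mathcal W)\times\mathbb R$.

**(F2)** [DM2, 4.19–4.20] A nonempty C-set $A$ in an AZD space $X$ is a retract of $X$. Hence clopen subsets of $A$ extend to clopen subsets of $X$, and C-sets of $A$ are C-sets of $X$.

**(F3)** [DL, §4] In an AZD space, a closed set that is a countable union of C-sets is a C-set.

**(F4)** [Er] Nonempty clopen subsets of $\mathfrak E_c$ are unbounded in norm.

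We also use standard properties of $\ell^2$. The norm is lower semicontinuous for coordinatewise convergence. Coordinatewise convergence together with convergence of norms implies convergence. The coordinatewise topology is a witness for $\mathfrak E_c$ in which closed balls are compact. By (F4), every product $Z\times\mathfrak E_c$ is cohesive.

### Gauges

A *gauge* on $X$ is a pair $(\mathcal W,\varphi)$, where $\mathcal W$ is a weak topology and $\varphi\colon X\to[0,\infty)$ is continuous and $\mathcal W$-lower semicontinuous, such that

$$x_k\to x\text{ in }\mathcal W\ \text{ and }\ \limsup_k\varphi(x_k)\le\varphi(x)\quad\Longrightarrow\quad x_k\to x\text{ in }X.\tag{G}$$

The sets $C\cap\{\varphi\le t\}$, with $C\ni x$ a $\mathcal W$-clopen set and $t>\varphi(x)$, then form a neighbourhood base at $x$. So $\mathcal W$ is a witness. Conversely, by (F1), every witness belongs to a gauge: take $\varphi=1-\chi$.

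For nonempty $U\subset X$ put $m(U)=\inf_U\varphi$. The gauge is *full* if $\varphi$ is unbounded on every nonempty clopen set. In that case $X$ has no isolated points, and

$$\varphi\text{ takes every value }t>m(U)\text{ on every nonempty clopen set }U.\tag{1}$$

Indeed, otherwise $U\cap\{\varphi<t\}$ would be a nonempty clopen set on which $\varphi$ is bounded.

The next lemma is a version of [DM2, Proposition 5.10] and [DL, Theorem 3.1].

**Lemma 2.1.** *Every cohesive AZD space has a full gauge.*

*Proof.* Start with a gauge $(\mathcal W,\varphi_0)$. Choose $\mathcal W$-clopen sets $C_n$ and numbers $t_n$, for $n\ge1$, such that the sets $C_n\cap\{\varphi_0<t_n\}$ cover $X$ and no set $N_n=C_n\cap\{\varphi_0\le t_n\}$ contains a nonempty clopen set. The function
$$u=\sum_{n\ge1}2^{-n}\,\mathbf 1_{C_n}\min\{1,(t_n-\varphi_0)^+\}$$
is positive, continuous and $\mathcal W$-upper semicontinuous. Put $\varphi=\varphi_0+1/u$. Since $1/u$ is $\mathcal W$-lower semicontinuous, (G) for $\varphi$ follows from (G) for $\varphi_0$.

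Suppose $\varphi$ is bounded on a nonempty clopen set $U$. Then $u$ is bounded away from $0$ on $U$, so $U\subset N_1\cup\dots\cup N_k$ for some $k$. But $U\not\subset N_1$ and $N_1$ is a C-set, so $U$ has a nonempty clopen subset missing $N_1$. Repeating this $k$ times gives a contradiction. ∎

### Tame spaces

Adjoining countably many clopen sets and their complements to a weak topology gives a weak topology. This device is also used in [L1]. A weak topology containing a witness is a witness.

**Lemma 2.2.**

(a) *Tame spaces are Polish, and their closed subspaces are tame.*

(b) *A weak topology containing a Polish witness is Polish. Hence every weak topology on a tame space is contained in a Polish witness.*

(c) *If $A_0,A_1,\dots$ are tame C-sets in an AZD space $X$, every weak topology on $X$ is contained in a witness in which all the $A_n$ are Polish subspaces.*

*Proof.* Let $\mathcal W$ be a Polish witness for $A$.

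(a) The graph of a semicontinuous function is a $G_\delta$, so $A$ is Polish by (F1). Open subsets of $A$ are countable unions of $\mathcal W$-closed sets. So closed subsets of $A$ are $G_\delta$ in $\mathcal W$, and $\mathcal W$ restricts to a Polish witness on them.

(b) Let $\mathcal W'\supset\mathcal W$ be a weak topology with clopen base $\{C_n\}$. Both $C_n$ and $A\setminus C_n$ are closed in $A$, hence $G_\delta$ in $\mathcal W$. Therefore $x\mapsto(x,(\mathbf 1_{C_n}(x))_n)$ embeds $(A,\mathcal W')$ as a $G_\delta$ in $(A,\mathcal W)\times2^\omega$.

(c) First enlarge the given topology to a witness. For each $n$ take a countable clopen base of a Polish witness for $A_n$. Extend its members to clopen subsets of $X$ by (F2), adjoin them all, and apply (b). ∎

## 3. A uniqueness and extension principle

We adapt the covers of Knaster and Reichbach [KR], and van Engelen's way of iterating them along a tree [vE], to AZD spaces. Unlike in [HZ], the homeomorphisms need not respect the weak topologies.

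In this section $X$ and $Y$ are nonempty spaces with full gauges, whose functions are $\varphi$ and $\psi$. On each space fix a totally bounded ultrametric $\rho$ for the weak topology. Then
$$d(x,x')=\rho(x,x')+|\varphi(x)-\varphi(x')|$$
is a compatible metric on $X$. Define $d$ on $Y$ in the same way.

Call $(P_k,p_k)_k$ a *fine sequence* if $p_k\in P_k$, $\operatorname{diam}_\rho P_k\to0$ and $\varphi(p_k)-m(P_k)\to0$. For a fine sequence and points $x_k\in P_k$,

$$x_k\to a\quad\Longleftrightarrow\quad p_k\to a\ \text{ and }\ \varphi(x_k)-m(P_k)\to0.\tag{2}$$

Indeed, if $x_k\to a$, then $\rho(p_k,a)\to0$ and $\limsup\varphi(p_k)\le\varphi(a)$. So $p_k\to a$ by (G), and $m(P_k)\to\varphi(a)$. The converse is immediate from (G).

For nonempty clopen $U\subset X$ and $V\subset Y$ put $c(U,V)=m(V)-m(U)$. A map $f$ from a subset of $U$ into $V$ has *error at most $\varepsilon$ relative to $(U,V)$* if
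$$|\psi(f(x))-\varphi(x)-c(U,V)|\le\varepsilon$$
throughout its domain.

**Lemma 3.1.** *Let $U\subset X$ and $V\subset Y$ be clopen. Let $f\colon A\to B$ be a homeomorphism between nonempty nowhere dense C-sets $A\subset U$ and $B\subset V$. Let $0<\varepsilon\le\infty$. If $\varepsilon<\infty$, assume that $f$ has error at most $\varepsilon$ relative to $(U,V)$, and that some $a_*\in A$ satisfies*
$$\varphi(a_*)\le m(U)+\varepsilon,\qquad\psi(f(a_*))\le m(V)+\varepsilon.$$
*Then there are partitions $\{U_i\}_{i\in\omega}$ of $U\setminus A$ and $\{V_i\}_{i\in\omega}$ of $V\setminus B$ into nonempty clopen subsets of $X$ and $Y$ with the following properties.*

(i) *$|c(U_i,V_i)-c(U,V)|\le6\varepsilon$ for all $i$.*

(ii) *Let $h\colon U\to V$ be a bijection extending $f$ with $h[U_i]=V_i$. Suppose the error of $h|U_i$ relative to $(U_i,V_i)$ tends to $0$. Then $h$ is continuous at each point of $A$, and $h^{-1}$ is continuous at each point of $B$.*

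*Proof.* The hypotheses are symmetric in $X$ and $Y$. Put $\eta_i=2^{-i}\min\{1,\varepsilon\}$.

Since $A$ is a C-set and $\rho$ is totally bounded, $U\setminus A$ has a partition into clopen sets $R_0,R_1,\dots$ with $\operatorname{diam}_\rho R_n\to0$. Since $A$ is not open, $U\setminus A$ is not a finite union of clopen sets. Fix a similar partition of $V\setminus B$. We construct $U_i\ni p_i$ and $V_i\ni q_i$ by recursion.

*Even $i$.* Take the first $R_n$ not covered by the earlier sets $U_j$, and put $U_i=R_n\setminus\bigcup_{j<i}U_j$. Choose $p_i\in U_i$ with $\varphi(p_i)\le m(U_i)+\eta_i$. Let $\delta_i=d(p_i,A)>0$.

- **Case 1: $\delta_i<\varepsilon$.** Choose $a_i\in A$ with $d(p_i,a_i)<2\delta_i$. Put $b_i=f(a_i)$ and $t_i=\psi(b_i)+\delta_i$.
- **Case 2: $\delta_i\ge\varepsilon$.** Put $a_i=a_*$, $b_i=f(a_*)$ and $t_i=\psi(b_i)+\varepsilon+\varphi(p_i)-m(U)$.

In both cases
$$t_i-\psi(b_i)\ge\min\{\delta_i,\varepsilon\}>0.\tag{3}$$
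The set $N=\{y\in V\setminus\bigcup_{j<i}V_j:\rho(y,b_i)\le\eta_i\}$ is clopen and contains $b_i$. By (1), the open set $\{y\in N:|\psi(y)-t_i|<\eta_i\}$ is nonempty. Choose $q_i$ in it outside the nowhere dense set $B$. Since $B$ is a C-set and $\psi$ is $\rho$-lower semicontinuous, there is a clopen set $V_i$ with
$$q_i\in V_i\subset N\setminus B,\qquad\psi(q_i)\le m(V_i)+\eta_i.$$

*Odd $i$.* Do the same with $X$ and $Y$ interchanged, using $f^{-1}$.

This produces partitions of $U\setminus A$ and $V\setminus B$. Both $(U_i,p_i)_i$ and $(V_i,q_i)_i$ are fine sequences.

*Proof of (i).* We may assume that $\varepsilon<\infty$ and, by symmetry, that $i$ is even. By construction,
$$|c(U_i,V_i)-(t_i-\varphi(p_i))|\le2\eta_i\le2\varepsilon.$$
In Case 1,
$$|t_i-\varphi(p_i)-c(U,V)|\le|\psi(b_i)-\varphi(a_i)-c(U,V)|+|\varphi(a_i)-\varphi(p_i)|+\delta_i\le4\varepsilon.$$
In Case 2,
$$t_i-\varphi(p_i)-c(U,V)=\psi(f(a_*))-m(V)+\varepsilon\in[\varepsilon,2\varepsilon].$$
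This proves (i).

*Proof of (ii).* We first show that for $a\in A$, along any sequence of indices tending to infinity,
$$p_i\to a\quad\Longleftrightarrow\quad q_i\to f(a).\tag{4}$$
By splitting the sequence and using symmetry, we may assume that all its indices are even.

If $p_i\to a$, then $\delta_i\to0$, so eventually Case 1 holds. Thus $a_i\to a$ and $b_i\to f(a)$. Also $d(q_i,b_i)\le2\eta_i+\delta_i\to0$, so $q_i\to f(a)$.

If $q_i\to f(a)$, then $\rho(b_i,f(a))\to0$ and $\psi(b_i)<t_i\to\psi(f(a))$. By (G), $b_i\to f(a)$. Hence $t_i-\psi(b_i)\to0$, and (3) gives $\delta_i\to0$. So eventually Case 1 holds. As $a_i=f^{-1}(b_i)\to a$, we get $p_i\to a$. This proves (4).

Now let $x_k\to a\in A$. Since $f$ is continuous, we may assume $x_k\in U_{i_k}$ for all $k$. Then $i_k\to\infty$, because each $U_i$ is closed and misses $a$. By (2), $p_{i_k}\to a$ and $\varphi(x_k)-m(U_{i_k})\to0$. By (4) and the assumption on the errors, $q_{i_k}\to f(a)$ and $\psi(h(x_k))-m(V_{i_k})\to0$. By (2) in $Y$, $h(x_k)\to f(a)$. The proof for $h^{-1}$ is symmetric. ∎

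Say that $A\subset X$ *fits into* $Y$ if the following holds. For all nonempty clopen $U\subset X$ and $V\subset Y$ and all $\varepsilon>0$, there is an embedding $A\cap U\to V$ whose image is a nowhere dense C-set of $Y$ and whose error relative to $(U,V)$ is at most $\varepsilon$.

**Theorem 3.2.** *Suppose that each of $X$ and $Y$ is a countable union of nowhere dense C-sets that fit into the other.*

(a) *Any nonempty clopen sets $U\subset X$ and $V\subset Y$ admit homeomorphisms $U\to V$ of arbitrarily small error. In particular $X\approx Y$.*

(b) *Every homeomorphism from a nowhere dense C-set of $X$ onto one of $Y$ extends to a homeomorphism $X\to Y$.*

*Proof.* (a) Let $X=\bigcup_nX_n$ and $Y=\bigcup_nY_n$ be the given covers. Fix $\varepsilon_\emptyset>0$, and put $\varepsilon_{s^\frown i}=2^{-i-1}\varepsilon_s$ for $s\in\omega^{<\omega}$. Starting with $U_\emptyset=U$ and $V_\emptyset=V$, we define nonempty clopen sets $U_s,V_s$ and homeomorphisms $f_s\colon A_s\to B_s$.

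Suppose $U_s,V_s$ are given and $|s|=2n$. Embed $X_n\cap U_s$ as a nowhere dense C-set in $V_s$, with error at most $\varepsilon_s$ relative to $(U_s,V_s)$. By nowhere density, there are $a_*\in U_s$ outside the domain and $b_*\in V_s$ outside the image with
$$\varphi(a_*)<m(U_s)+\varepsilon_s,\qquad\psi(b_*)<m(V_s)+\varepsilon_s.$$
Extend the embedding by $a_*\mapsto b_*$. The result $f_s\colon A_s\to B_s$ satisfies the hypotheses of Lemma 3.1 with $\varepsilon_s$. Let $\{U_{s^\frown i}\}$ and $\{V_{s^\frown i}\}$ be the partitions given by that lemma. If $|s|=2n+1$, proceed symmetrically, so that $B_s\supset Y_n\cap V_s$.

The sets $A_s$ are pairwise disjoint, and every point of $X_n\cap U$ lies in some $A_s$ with $|s|\le2n$. So the $A_s$ partition $U$. Likewise the $B_s$ partition $V$. Thus $h=\bigcup_sf_s$ is a bijection $U\to V$, and $h[U_s]=V_s$ for every $s$.

If $x\in U_s$, then $x\in A_t$ for some $t\supseteq s$. Lemma 3.1(i) gives
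$$|\psi(h(x))-\varphi(x)-c(U_s,V_s)|\le\varepsilon_t+6\sum_{s\subseteq r\subsetneq t}\varepsilon_r\le12\varepsilon_s.$$
In particular, for fixed $s$, the error of $h|U_{s^\frown i}$ relative to $(U_{s^\frown i},V_{s^\frown i})$ tends to $0$ as $i\to\infty$. The sets $U_s$ and $V_s$ are open, so by Lemma 3.1(ii), $h$ is continuous at every point of $A_s$ and $h^{-1}$ is continuous at every point of $B_s$. Hence $h$ is a homeomorphism, with error at most $12\varepsilon_\emptyset$.

(b) If the C-sets are empty, use (a). Otherwise apply Lemma 3.1 with $U=X$, $V=Y$ and $\varepsilon=\infty$. By (a), there are homeomorphisms $U_i\to V_i$ with error at most $2^{-i}$. By Lemma 3.1(ii), their union with the given map is a homeomorphism. ∎

## 4. From cohesion to embeddings

In this section $Y$ has a full gauge $(\mathcal W,\psi)$ and is the union of tame C-sets $Y_n$, $n\in\omega$.

For $b\in\mathbb R$, a *$b$-ladder* is a tame C-set $L\subset Y$ such that every nonempty relatively clopen subset of $L$ meets $\{\psi\ge b\}$. The intersection of a $b$-ladder with a clopen set is a $b$-ladder. The following lemma is what replaces the cohesion of strata assumed in [HZ].

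**Lemma 4.1.** *For every $b$, every point of $Y$ lies in a $b$-ladder.*

*Proof.* Let $G$ be the union of all $b$-ladders. Considering singletons shows that $G\supset\{\psi\ge b\}$.

**Claim.** *If $H$ is a tame C-set and every nonempty relatively clopen subset of $H$ meets $\overline G$, then $H\subset G$.*

We may assume $H\neq\emptyset$. Write $H=\bigcap_kO_k$ with clopen sets $Y=O_0\supset O_1\supset\cdots$. Let $(w_k)$ list a countable dense subset of $H\cap\overline G$, with each point repeated infinitely often. Choose $z_k\in G\cap O_k$ within distance $2^{-k}$ of $w_k$, for a fixed compatible metric on $Y$. Choose a $b$-ladder $L_k$ with $z_k\in L_k\subset O_k$. We show that
$$L=H\cup\bigcup_kL_k$$
is a $b$-ladder.

It is a C-set because $L=\bigcap_k(O_k\cup L_0\cup\dots\cup L_{k-1})$.

By Lemma 2.2(c), $Y$ has a witness in which the $O_k$ are clopen and $H$ and all the $L_k$ are Polish. In this witness, $L\setminus H$ is the topological sum of the sets
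$$(L_0\cup\dots\cup L_k)\cap(O_k\setminus O_{k+1}).$$
A finite union of Polish subspaces is Polish, being a $G_\delta$ in a completion. So $L\setminus H$, and then $L$, are Polish in this witness. Hence $L$ is tame.

Let $D$ be a nonempty relatively clopen subset of $L$. If $D$ meets $H$, then it meets $H\cap\overline G$. It then contains a point that equals $w_k$ for infinitely many $k$, and hence contains some $z_k$. So in every case $D$ meets some $L_k$, and therefore meets $\{\psi\ge b\}$. This proves the Claim.

Applying the Claim to singletons shows that $G$ is closed.

Next let $H_n$ be the smallest C-set containing $G\cap Y_n$. It is a closed subset of $Y_n$, so it is tame. Suppose $D$ is relatively clopen in $H_n$ and misses $G$. By (F2), $H_n\setminus D$ is a C-set containing $G\cap Y_n$, so $D=\emptyset$. The Claim now gives $H_n=G\cap Y_n$.

Thus $G$ is closed and is a countable union of C-sets. By (F3) it is a C-set. So $Y\setminus G$ is a union of clopen sets contained in $\{\psi<b\}$. Since the gauge is full, $G=Y$. ∎

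**Lemma 4.2.** *Let $A$ be a tame space with a gauge $(\mathcal W_A,g)$, where $g$ is bounded. Let $V\subset Y$ be nonempty and clopen, and let $\varepsilon>0$. There is an embedding $f\colon A\to V$ such that $f[A]$ is a C-set of $Y$ and*
$$\psi(f(a))=m(V)+g(a)+\varepsilon\qquad(a\in A).$$

*Proof.* Assume $A\ne\emptyset$ and put $b=m(V)+\sup g+\varepsilon$. By Lemma 4.1 there is a nonempty $b$-ladder $L\subset V$ with $m(L)<m(V)+\varepsilon/2$. By Lemma 2.2(b), there is a complete metric $\lambda$ on $L$ that induces a weak topology containing $\mathcal W|L$.

Let $N$ be a nonempty relatively clopen subset of $L$, and let $m(N)<t<b$. We need two facts.

($\alpha$) *$\psi$ takes the value $t$ on $N$.* Otherwise $N\cap\{\psi<t\}$ would contradict the definition of a ladder.

($\beta$) *$N$ has a partition into relatively clopen sets $M_i$, $i\in\omega$, with $m(M_i)<t$.* Choose $t'$ with $m(N)<t'<t$, and let $K=N\cap\{\psi\le t'\}$. If $K$ were compact, its topology would agree with $\mathcal W|K$ and be zero-dimensional. Some nonempty clopen subset of $K$ would then lie in $N\cap\{\psi<t'\}$. It would be clopen in $L$, contradicting the definition of a ladder. So $K$ contains an infinite closed discrete set. By (F3) and (F2), that set is a retract of $Y$. The fibres of a retraction, intersected with $N$, form the required partition.

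By Lemma 2.2(b) we may enlarge $\mathcal W_A$ so that it is Polish; the pair $(\mathcal W_A,g)$ remains a gauge. Fix a complete metric for $\mathcal W_A$ bounded by $1$. Choose a tree $T\subset\omega^{<\omega}$ and nonempty $\mathcal W_A$-clopen sets $P_s$, $s\in T$, such that $P_\emptyset=A$, $\operatorname{diam}P_s\le2^{-|s|}$, and the sets $P_{s^\frown i}$ with $s^\frown i\in T$ partition $P_s$. Put
$$\tau_s=m(V)+\inf_{P_s}g+(1-2^{-|s|-1})\varepsilon.$$
Then $m(L)<\tau_\emptyset$ and $\tau_s+2^{-|s|-2}\varepsilon\le\tau_{s^\frown i}<b$.

We construct $y_s\in N_s\subset D_s\subset L$, for $s\in T$, such that:

- $\psi(y_s)=\tau_s$, and $N_s$ is clopen in $L$;
- $D_s$ is $\lambda$-clopen, $\operatorname{diam}_\lambda D_s\le2^{-|s|}$, and $\psi\ge\tau_s-2^{-|s|}$ on $D_s$;
- the sets $N_{s^\frown i}$ are disjoint subsets of $N_s$ whose union is clopen in $L$.

Once $y_s$ is chosen, a suitable $D_s$ exists by lower semicontinuity. Choose $y_\emptyset$ by ($\alpha$) and put $N_\emptyset=D_\emptyset$. Given $N_s$, apply ($\beta$) to it with $t=\tau_s+2^{-|s|-2}\varepsilon$. For $s^\frown i\in T$, choose $y_{s^\frown i}\in M_i$ by ($\alpha$), and put $N_{s^\frown i}=M_i\cap D_{s^\frown i}$. This completes the construction.

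For $a\in A$, let $s_n$ be the node of length $n$ with $a\in P_{s_n}$. The sequence $(y_{s_n})$ is $\lambda$-Cauchy. Let $f(a)\in L$ be its $\lambda$-limit. Then $f(a)\in D_{s_n}$, so
$$\psi(y_{s_n})\le\psi(f(a))+2^{-n}.$$
By (G), $y_{s_n}\to f(a)$ in $Y$. Hence $f(a)\in N_{s_n}$ for all $n$. Since $g$ is $\mathcal W_A$-lower semicontinuous,
$$\psi(f(a))=\lim_n\tau_{s_n}=m(V)+g(a)+\varepsilon.\tag{5}$$

We have $f^{-1}[N_s]=P_s$ for all $s$. So $f$ is injective, and it is continuous from $\mathcal W_A$ to $\lambda$. By (5) and (G), $f\colon A\to Y$ is continuous.

Suppose $f(a_k)\to f(a)$. The sets $N_s$ are open in $L$, so $a_k\to a$ in $\mathcal W_A$. Also $g(a_k)\to g(a)$ by (5). Hence $a_k\to a$, and $f$ is an embedding.

Finally, $\bigcup_{|s|=n}N_s$ is clopen in $L$ for every $n$, by induction. A point $y$ lying in all these unions determines a branch of $T$. By completeness, this is the branch of some $a\in A$, and then $\lambda(y,f(a))=0$. Therefore $f[A]=\bigcap_n\bigcup_{|s|=n}N_s$. This is a C-set of $L$, and so of $Y$ by (F2). ∎

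## 5. Proof of Theorem A

The space $\mathbb Q\times\mathfrak E_c$ is cohesive, AZD and meagre in itself. The product of the topology of $\mathbb Q$ and the coordinatewise topology is a $\sigma$-compact witness, and the sets $\{q\}\times\mathfrak E_c$ are C-sets. So condition 1 implies conditions 2 and 3.

A set that is compact in a witness is a tame C-set, so condition 2 implies condition 4.

A closed subspace $A$ of $\mathfrak E_c$ is the union of its intersections with the balls $\{\|z\|\le n\}$. These intersections are C-sets of $A$, and they are tame by Lemma 2.2(a). With (F2), this shows that condition 3 implies condition 4.

It remains to prove that any two nonempty spaces $X,Y$ satisfying condition 4 are homeomorphic. Give them full gauges by Lemma 2.1. Intersecting the given C-sets with the sets $\{\varphi\le k\}$, we cover $X$ by countably many tame C-sets on which $\varphi$ is bounded. Let $A$ be one of them. It is closed and Polish, and $X$ is nowhere complete, so $A$ is nowhere dense.

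Given nonempty clopen sets $U\subset X$ and $V\subset Y$ and $\varepsilon>0$, apply Lemma 4.2 to $A\cap U$ with $g=\varphi-m(U)$. The resulting embedding has error at most $\varepsilon$ relative to $(U,V)$. Its image is a Polish C-set, hence nowhere dense in $Y$. Thus $A$ fits into $Y$.

The same argument applies with $X$ and $Y$ interchanged, so Theorem 3.2(a) gives $X\approx Y$. ∎

Taking $X=Y=\mathbb Q\times\mathfrak E_c$ and using Theorem 3.2(b) proves Theorem B for this space.

## 6. Proofs of Theorems C and B

Let $Y$ have a gauge with function $\psi_0$. On $Y\times\mathfrak E_c$ take the product weak topology and the function
$$\psi(y,z)=\psi_0(y)+\|z\|.$$
Both summands are lower semicontinuous in the weak topology, so (G) follows from (G) in each factor. This gauge is full by (F4).

**Lemma 6.1.** *Let $A$ have a gauge $(\mathcal W_A,g)$ and embed everywhere in $Y$. Let $V\subset Y\times\mathfrak E_c$ be nonempty and clopen, and let $\varepsilon>0$. There is an embedding $f\colon A\to V$ onto a nowhere dense C-set such that $|\psi\circ f-g-m(V)|\le2\varepsilon$.*

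*Proof.* Choose $z_0\in\mathfrak E_c$ such that the open set
$$O=\{y:(y,z_0)\in V,\ \psi(y,z_0)<m(V)+\varepsilon\}$$
is nonempty. Identify $A$ with a C-set of $Y$ contained in $O$.

Take successively finer $\mathcal W_A$-clopen partitions $\mathcal P_1,\mathcal P_2,\dots$ of $A$, with mesh tending to $0$ in a metric for $\mathcal W_A$. Put $g_0=0$, and for $n\geq1$ put
$$g_n(a)=\inf_Pg+(1-2^{-n})\varepsilon\qquad(a\in P\in\mathcal P_n).$$
These functions are locally constant and increase strictly to $g+\varepsilon$.

Write $z|k$ for the first $k$ coordinates of $z$. We construct locally constant maps $e_n\colon A\to\mathfrak E_c$ and $k_n\colon A\to\omega$, with $e_0=z_0$ and $k_0<k_1<\cdots$, such that for all $a\in A$:

- $(a,e_n(a))\in V$ and $\|e_n(a)\|=\|z_0\|+g_n(a)$;
- $\big\|e_n(a)|k_n(a)\big\|\ge\|e_n(a)\|-2^{-n}$;
- $e_{n+1}(a)|k_n(a)=e_n(a)|k_n(a)$.

Given $e_n$, let $k_n(a)$ be the least integer greater than $k_{n-1}(a)$ that satisfies the second condition, where $k_{-1}=0$. Partition $A$ into clopen sets $P$ on which $e_n$, $k_n$ and $g_{n+1}$ are constant.

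Fix such a $P$. The set $Z=\{z\in\mathfrak E_c:z|k_n=e_n|k_n\}$ is isometric to $\mathfrak E_c$. For $a\in P$, the set $\{z\in Z:(a,z)\in V\}$ is clopen in $Z$ and contains $e_n(a)$. By (F4) and (1), it contains a point $z_a$ of norm $\|z_0\|+g_{n+1}(a)$. The sets $\{a'\in P:(a',z_a)\in V\}$ form a clopen cover of $P$. Refine it to a countable clopen partition, and on each piece let $e_{n+1}$ be the corresponding $z_a$. This completes the construction.

Let $e(a)$ be the coordinatewise limit of $e_n(a)$. Each coordinate of $e$ is locally constant. Lower semicontinuity of the norm and the three conditions give
$$\|e(a)\|=\lim_n\|e_n(a)\|=\|z_0\|+g(a)+\varepsilon.$$
So $e\colon A\to\mathfrak E_c$ is continuous, and $e_n(a)\to e(a)$ in norm. Since $V$ is closed, $f(a)=(a,e(a))$ defines an embedding of $A$ in $V$. Moreover,
$$\psi(f(a))-g(a)-m(V)=\psi(a,z_0)-m(V)+\varepsilon\in[\varepsilon,2\varepsilon].$$

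Inside the C-set $A\times\mathfrak E_c$, the graph $f[A]$ is the intersection of the clopen sets $\{(a,z):z\in D\Leftrightarrow e(a)\in D\}$, where $D$ ranges over the clopen subsets of $\mathfrak E_c$. So it is a C-set by (F2). It is nowhere dense because $\mathfrak E_c$ has no isolated points. ∎

*Proof of Theorem C.* Give $X'=X\times\mathfrak E_c$ and $Y'=Y\times\mathfrak E_c$ the full gauges just described. Since $X'\approx X$, the space $X'$ is a countable union of nowhere dense C-sets $A$ that embed everywhere in $Y$. For nonempty clopen $U\subset X'$, the set $A\cap U$ also embeds everywhere in $Y$, by (F2). Lemma 6.1, applied with $g=\varphi-m(U)$, shows that $A$ fits into $Y'$. By symmetry, Theorem 3.2 applies to $X'$ and $Y'$. ∎

*Proof of Theorem B.* The space $\mathbb Q\times\mathfrak E_c$ was treated in Section 5.

For any nonempty AZD space $Z$, put $S=(\mathfrak E_c\times Z)^\omega$ and $X=\mathbb Q\times S$. Then $X\approx X\times\mathfrak E_c$, and $X$ is the union of the nowhere dense C-sets $\{q\}\times S$. Fixing finitely many coordinates shows that $S$ embeds everywhere in $X$. So Theorem C applies with $Y=X$.

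A one-point space $Z$ gives $X=\mathbb Q\times\mathfrak E_c^\omega$. The choice $Z=\mathbb Q^\omega$ gives $X\approx\mathfrak E$, because $\mathfrak E_c\times\mathbb Q^\omega\approx\mathfrak E\approx\mathfrak E^\omega$ [DM2, Chapter 9]. ∎

## 7. Applications and sharpness

**Corollary 7.1** ([HZ, Question 8.2]). *Let $X$ be a dense subset of $\mathfrak E_c$ that is a countable union of nowhere dense C-sets of $\mathfrak E_c$. If $X$ is cohesive, then $X\approx\mathbb Q\times\mathfrak E_c$.*

*Proof.* Since $X$ is dense, the given C-sets are nowhere dense in $X$. So $X$ is meagre in itself, and Theorem A(3) applies. ∎

**Corollary 7.2** ([L2, Question 1]). *The space $\{x\in\mathfrak E_c:x_n=0\text{ for some }n\}$ is homeomorphic to $\mathbb Q\times\mathfrak E_c$.*

*Proof.* This space is dense in $\mathfrak E_c$ and is the union of the nowhere dense C-sets $\{x:x_n=0\}$. Each of these is isometric to $\mathfrak E_c$. By (F4), every nonempty clopen subset of their union is unbounded, so the union is cohesive. Apply Corollary 7.1. ∎

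Recall that $E$ is a *factor* of $M$ if $E\times Z\approx M$ for some space $Z$. The factors of $\mathfrak E_c$ are, up to homeomorphism, its nonempty closed subspaces [DM1, §3].

**Corollary 7.3.** *For a nonempty space $E$ the following are equivalent.*

(a) *$E\times\mathbb Q\times\mathfrak E_c\approx\mathbb Q\times\mathfrak E_c$.*

(b) *$E$ is a factor of $\mathbb Q\times\mathfrak E_c$.*

(c) *$E$ admits a closed embedding in $\mathbb Q\times\mathfrak E_c$.*

(d) *$E$ is AZD and is a countable union of C-sets that are factors of $\mathfrak E_c$.*

*Proof.* The implications (a)⇒(b)⇒(c) are clear. For (c)⇒(d), intersect $E$ with the sets $\{q\}\times\mathfrak E_c$.

Suppose $E=\bigcup_nA_n$ as in (d). Then $E\times\mathbb Q\times\mathfrak E_c$ is AZD, cohesive and meagre in itself. It is the union of the C-sets $A_n\times\{q\}\times\mathfrak E_c$, each of which has a closed embedding in $\mathfrak E_c^2\approx\mathfrak E_c$. Theorem A gives (a). ∎

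This answers [HZ, Question 7.3] affirmatively for AZD spaces. The question as printed does not assume almost zero-dimensionality. The next example shows that this assumption is necessary.

**Example 7.4.** Let $T=\{p\}\cup(\mathbb N\times\mathfrak E_c)$. The subset $\mathbb N\times\mathfrak E_c$ is open and has its usual topology, and $p$ has the basic neighbourhoods
$$W_k=\{p\}\cup\{(n,z):n>k,\ \|z\|>k\}.$$
This space is regular and second countable, hence metrizable. It is the union of the clopen sets $\{n\}\times\mathfrak E_c$ and the C-set $\{p\}$.

By (F4), a clopen set containing $W_k$ contains $\{n\}\times\mathfrak E_c$ for every $n>k$. Hence no C-set neighbourhood of $p$ lies in $W_1$. So $T$ is not AZD, and is not a factor of $\mathbb Q\times\mathfrak E_c$.

**Sharpness of Theorem A(3).** Each of the following spaces satisfies the condition with only the indicated change, and is not homeomorphic to $M=\mathbb Q\times\mathfrak E_c$.

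- *Omitting "nowhere complete":* $\mathfrak E_c$.
- *Omitting "AZD":* $T\times M$.
- *Replacing "homeomorphic to a closed subspace of $\mathfrak E_c$" by "Polish":* $\mathbb Q\times\mathfrak E_c^\omega$. The space $M$ contains no closed copy of $\mathfrak E_c^\omega$ [HZ, Lemma 7.1].
- *Replacing "C-sets" by "closed sets":* $Z\times M$, where $Z$ is Lipham's $F_\sigma$ subset of $\mathfrak E_c$ that is not a factor of $\mathfrak E$ [L1, Example 3]. Here we use that $M$ is a factor of $\mathfrak E$.
- *Replacing "cohesive" by "zero-dimensional at no point":* let $S$ consist of a sequence of disjoint clopen copies of $M$ converging to one extra point $\infty$. Fix $p\in M$ and take $(M\times\{\infty\})\cup(\{p\}\times S)\subset M\times S$. Every point lies in a copy of $M$, but every neighbourhood of $(p,\infty)$ contains a nonempty clopen set.
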